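\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{On the realization problem for degenerations of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $k$, we show that all limit Hodge numbers and monodromy eigenvalues permitted by Hodge theory occur on the full $k$-th cohomology of a one-parameter degeneration of smooth projective varieties. For even $k$, this holds for unipotent monodromy, up to algebraic classes. In the same sense, all polarized relations of Kerr, Pearlstein and Robles come from geometry. For two parameters, we prescribe the limits along both axes and at the origin simultaneously. Every triple of limit Hodge diamonds of a real nilpotent orbit is realized in weight at most three, and this fails in each weight at least five.
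\end{abstract}

\maketitle

\section{Introduction}
Let $f:X\to\Delta^*$ be a smooth projective family over a punctured disc. By Schmid and Steenbrink \cite{schmid,steenbrink}, the group $H^k(X_t,\Q)$ carries a limit mixed Hodge structure, on which the semisimple part $S$ of the monodromy $T=S\exp(N)$ acts with finite order. Let $h^{p,q}_\lambda$ be the multiplicity of the eigenvalue $\lambda$ on the part of type $(p,q)$. These numbers vanish unless $0\leq p,q\leq k$. Complex conjugation and the action of $N$ give
\begin{equation}\label{eq:sym}
h^{p,q}_\lambda=h^{q,p}_{\bar\lambda}=h^{k-q,k-p}_\lambda
\qquad\text{and}\qquad
h^{p,q}_\lambda\geq h^{p-1,q-1}_\lambda\ \text{ for } p+q\leq k .
\end{equation}
Since $S$ and the weight filtration are defined over $\Q$,
\begin{equation}\label{eq:galois}
\textstyle\sum_{p+q=l}h^{p,q}_\lambda\ \text{ depends only on $l$ and on the order of $\lambda$.}
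\end{equation}
The realization problem asks which collections with these properties come from algebraic geometry, and likewise for families with several parameters.

The possibilities allowed by Hodge theory were studied by Robles \cite{robles}, Brosnan--Pearlstein--Robles \cite{BPR} and Kerr--Pearlstein--Robles \cite{KPR}. The last paper takes up the question of geometric realization, and uses mirror symmetry to treat two-parameter degenerations with Hodge numbers $(1,2,2,1)$. For $T=\operatorname{id}$, one is asking for a variety with given Hodge numbers in weight $k$. Such varieties were constructed by Schreieder \cite{schreieder}, subject to an explicit lower bound on the middle Hodge number when $k$ is even; see also \cite{arapura}.

If one is content with a direct summand of the cohomology, the one-parameter problem can be solved with symmetric powers of a degenerating elliptic curve and Hodge structures of CM type. We ask for the whole cohomology group, in the following sense.

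\begin{definition}\label{def:realize}
An $r$-parameter degeneration is a smooth projective morphism $f$ with connected fibres, whose base is a Zariski open subset of $\C^r$ containing a punctured polydisc $(\Delta^*)^r$. It realizes given limit data of weight $k$ if $R^kf_*\Q=\V\oplus\mathbb T$, where the variation of Hodge structure $\V$ has these limit data and $\mathbb T$ is constant and spanned by algebraic classes.
\end{definition}

For odd $k$, the summand $\mathbb T$ is zero. The next three subsections contain our positive results, and the fourth shows where they stop.

\subsection{Degenerations with one parameter}
Our first result is a converse to the constraints above.

\begin{theorem}\label{thm:one}
Let $n>k\geq1$, and let $(h^{p,q}_\lambda)$ be natural numbers, indexed by $0\leq p,q\leq k$ and roots of unity $\lambda$, almost all zero and satisfying \eqref{eq:sym} and \eqref{eq:galois}. If $k$ is even, assume that only $\lambda=\pm1$ occur. Then these numbers are realized by a one-parameter degeneration of $n$-folds.
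\end{theorem}

For even $k$ and other eigenvalues we prove less: the numbers occur on the anti-invariant part of $R^kf_*\Q$ under a free involution, see Proposition \ref{prop:types}. In odd weight we obtain a converse to the local monodromy theorem.

\begin{corollary}\label{cor:monodromy}
Let $k$ be odd. A quasi-unipotent rational matrix is the monodromy on $H^k(X_t,\Q)$ of a one-parameter degeneration if and only if its Jordan blocks have size at most $k+1$ and, for each of the eigenvalues $\pm1$, the number of blocks of any given odd size is even.
\end{corollary}

\subsection{Polarized relations}
The Hodge theoretic model of a unipotent $r$-parameter degeneration is a nilpotent orbit $\exp(\sum z_iN_i)F$. For each $I\subseteq\{1,\dots,r\}$, letting the parameters with index in $I$ tend to zero gives a mixed Hodge structure. We call its collection of Hodge numbers the diamond $\Diamond_I$. For period domains, the polarized relations of \cite{KPR} are the pairs $(\Diamond_{\{1\}},\Diamond_{\{1,2\}})$ which arise in this way. They describe how a degeneration can degenerate further.

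\begin{theorem}\label{thm:chains}
Let $n>k\geq1$. For every real nilpotent orbit of weight $k$ in $r$ variables, the sequence of diamonds
\[
\Diamond_{\{1\}},\ \Diamond_{\{1,2\}},\ \dots,\ \Diamond_{\{1,\dots,r\}}
\]
is realized by an $r$-parameter degeneration of $n$-folds with unipotent monodromy on $H^k$. In particular, every polarized relation is realized.
\end{theorem}

\subsection{Degenerations with two parameters}
Theorem \ref{thm:chains} does not control $\Diamond_{\{2\}}$. The full two-parameter problem prescribes all three diamonds. We solve it for arbitrary Hodge numbers of weight at most three.

\begin{theorem}\label{thm:two}
For every real nilpotent orbit of weight $1\leq k\leq3$ in two variables, the triple $(\Diamond_{\{1\}},\Diamond_{\{2\}},\Diamond_{\{1,2\}})$ is realized by a two-parameter degeneration.
\end{theorem}

The proof also classifies these triples: they are the sums of triples from a short explicit list. All members of the list come from products of elliptic curves, except for two families of Calabi--Yau threefolds. The theorem includes the Hodge numbers $(1,m,m,1)$ for every $m$, although the fibres of our degenerations are in general not Calabi--Yau.

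\subsection{A negative result}
In higher weight, the real classification contains cases that no family of varieties can produce.

\begin{theorem}\label{thm:negative}
For each $k\geq5$, there is a real nilpotent orbit of weight $k$ in two variables whose triple of diamonds is not that of any rational nilpotent orbit. Hence this triple does not occur on any rational subvariation of the cohomology of a degeneration.
\end{theorem}

We do not know whether Theorem \ref{thm:two} holds in weight four.

\subsection{Organization of the paper}
Section \ref{sec:outline} explains the method. In Section \ref{sec:types} we cut the numerical data of a nilpotent orbit into elementary pieces, and in Section \ref{sec:groups} we realize these pieces. Theorems \ref{thm:one} and \ref{thm:chains} follow in Section \ref{sec:one}, and Theorem \ref{thm:two} in Section \ref{sec:two}. Appendix \ref{sec:negative} contains the proof of Theorem \ref{thm:negative}.

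\subsection{Notation and conventions}
We work over $\C$, and cohomology has rational coefficients. Hodge structures and nilpotent orbits of weight $k$ are effective: $F^0$ is everything and $F^{k+1}=0$. We have $0\in\N$, and $|a|=\sum a_i$ for $a\in\N^r$. The group of roots of unity in a number field $K$ is $\mu_K$. Superscripts $\pm$ denote the eigenspaces of an involution.

\section{Outline of the construction}\label{sec:outline}
Numerically, a one-parameter degeneration looks like a sum of variations $\Sym^a\E\otimes U$, where $\E$ is the first cohomology of a degenerating elliptic curve and $U$ has finite monodromy. We choose $U$ of CM type. Each summand is then the space of invariants of a finite group acting on a tensor product of $k$ variations of weight one. This tensor product is a K\"unneth component of a product of $k$ abelian schemes.

Our group contains all even sign changes of the $k$ factors, which removes the unwanted odd cohomology in degrees at most $k$. If the factors are elliptic curves, the remaining even cohomology is algebraic. Cutting out $\Sym^a\E$ by signs and permutations is familiar from Kuga--Sato varieties \cite{scholl}. The combination of such group actions with the Godeaux--Serre construction, in order to prescribe a whole cohomology group, is due to Schreieder \cite{schreieder}. We need that construction in the following form \cite[\S20]{serre}.

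\begin{lemma}\label{lem:serre}
Every finite group acts freely and linearly on some smooth complete intersection $Z\subset\CP^M$ of any given positive dimension.
\end{lemma}

Below its dimension, the cohomology of $Z$ is spanned by powers of the hyperplane class. Taking the product with $Z$ therefore makes an action free, at the cost of Tate twists only.

For Theorem \ref{thm:two}, we decompose the data in two ways, one for each ordering of the variables. The hard Lefschetz property and the Hodge--Riemann relations give inequalities between the two decompositions. In weight at most three, these suffice to find a single direct sum matching both.

\section{Nilpotent orbits and their types}\label{sec:types}
\subsection{Basics on nilpotent orbits}
A real nilpotent orbit of weight $k$ consists of a real vector space $V$ with a nondegenerate $(-1)^k$-symmetric form $Q$, commuting nilpotent infinitesimal isometries $N_1,\dots,N_r$, and a filtration $F$ of $V_\C$. One requires that $N_iF^p\subseteq F^{p-1}$, and that $\exp(\sum z_iN_i)F$ is a Hodge structure polarized by $Q$ when all $\operatorname{Im}z_i\gg0$. We sometimes add commuting automorphisms $S_1,\dots,S_r$ of finite order. Unless they are mentioned, they are trivial. The orbit is rational if $V$, $Q$, the $N_i$ and the $S_i$ are defined over $\Q$.

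Let $N_I=\sum_{i\in I}N_i$, and let $W(N)$ be the monodromy weight filtration of $N$, centred at $k$. We use the following facts.
\begin{enumerate}
\item[(H1)] A polarized rational variation on $(\Delta^*)^r$ with quasi-unipotent monodromies $S_i\exp(N_i)$ gives a rational nilpotent orbit with automorphisms $S_i$ \cite[Theorem 4.12]{schmid}.
\item[(H2)] If $\operatorname{Im}z_i\gg0$ for $i\notin I$, then $\big(W(N_I),\exp(\sum_{i\notin I}z_iN_i)F\big)$ is a mixed Hodge structure. It is polarized by $N_I$, that is, $Q(\cdot,N_I^a\cdot)$ polarizes the kernel of $N_I^{a+1}$ on $\Gr_{k+a}$ \cite[Theorem 6.16]{schmid}. Its Hodge numbers form $\Diamond_I$.
\item[(H3)] For $i\in I$, the operator $N_i$ is a morphism of type $(-1,-1)$ of this structure. On $\Gr_l^{W(N_i)}V$, the filtration $W(N_I)$ induces the weight filtration of $N_{I\setminus\{i\}}$, centred at $l$ \cite[Theorem 3.3]{CK}.
\end{enumerate}

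For $\alpha\geq0$, put
\[
P_\alpha(V):=\ker\big(N_1^{\alpha+1}:\Gr^{W(N_1)}_{k+\alpha}V\to\Gr^{W(N_1)}_{k-\alpha-2}V\big)(\alpha).
\]
By (H2) for $I=\{1\}$, this is a nilpotent orbit of weight $k-\alpha$ for the operators $N_2,\dots,N_r$. It is effective, because $N_1^\alpha$ embeds it in $\Gr_{k-\alpha}$. Iterating, we obtain for each $a\in\N^r$ a pure Hodge structure $P_a$ of weight $k-|a|$, on which the $S_i$ act.

\begin{definition}
The type of the orbit is the collection of numbers $m^{p,q}_\lambda(a)$, where $m^{p,q}_\lambda(a)$ is the multiplicity of the joint eigenvalue $\lambda=(\lambda_1,\dots,\lambda_r)$ of $(S_1,\dots,S_r)$ on $P_a^{p,q}$.
\end{definition}

Types add in direct sums. We call a finitely supported collection of natural numbers $m^{p,q}_\lambda(a)$, with $p,q\geq0$, $p+q=k-|a|$ and $\lambda$ a tuple of roots of unity, admissible if
\begin{itemize}
\item $m^{p,q}_\lambda(a)=m^{q,p}_{\bar\lambda}(a)$, and
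\item $\sum_{p,q}m^{p,q}_\lambda(a)$ is constant on Galois orbits of $\lambda$.
\end{itemize}
The type of a rational orbit is admissible. So is the type of a real orbit with trivial $S_i$.

\begin{lemma}\label{lem:diamonds}
Let $P_a(u,v)$ be the Hodge polynomial of $P_a$. For $0\leq j\leq r$, the Hodge polynomial of $\Diamond_{\{1,\dots,j\}}$ is
\[
\sum_aP_a(u,v)\prod_{i\leq j}\big(1+uv+\dots+(uv)^{a_i}\big)\prod_{i>j}\big(u^{a_i}+u^{a_i-1}v+\dots+v^{a_i}\big).
\]
The same formula holds on each joint eigenspace of the $S_i$.
\end{lemma}

\begin{proof}
The Lefschetz decomposition reads
\[
\Gr^{W(N_1)}V\cong\bigoplus_{\alpha}\bigoplus_{b=0}^\alpha P_\alpha(V)(-b).
\]
Let $j\geq1$. By (H3), $W(N_1)$ filters the mixed Hodge structure for $I=\{1,\dots,j\}$ by substructures, and the structure induced on $P_\alpha(V)$ is its limit with respect to $N_2,\dots,N_j$. The formula follows by induction on $r$. The case $j=0$ follows from the case $j=1$, since the numbers $\dim\Gr_F^p$ do not depend on $j$.
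\end{proof}

\subsection{Elementary variations}
Let $B=(\C\setminus\{0,1\})^r$, and let $\mathcal E_i\to B$ be the elliptic curve $y^2=x(x-1)(x-t_i)$, with first cohomology $\E_i$. Its monodromy around $t_i=0$ is unipotent and nontrivial.

Let $U$ be a rational Hodge structure of weight $w$ with automorphisms $S_1,\dots,S_r$. We call $U$ elementary if it is one-dimensional over a cyclotomic field $K$ of Hodge endomorphisms and all $S_i$ lie in $\mu_K$. The case $K=\Q$ is allowed, and then $U=\Q(-w/2)$. The $S_i$ define a homomorphism
\begin{equation}\label{eq:rho}
\rho:\pi_1(B)\to\pi_1((\C^*)^r)=\Z^r\to\mu_K,
\end{equation}
and hence a variation $\mathbb U$ on $B$ with fibre $U$. We put
\[
\V(a,U):=\Sym^{a_1}\E_1\otimes\dots\otimes\Sym^{a_r}\E_r\otimes\mathbb U .
\]
The operator $N_i$ has a single Jordan block on $\Sym^{a_i}\E_i$. Therefore the nilpotent orbit of $\V(a,U)$ at the origin has $P_a\cong U$, and $P_b=0$ for $b\neq a$.

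\begin{lemma}\label{lem:elementary}
Every admissible collection is the type of a direct sum of variations $\V(a,U)$ with $U$ elementary. If only the eigenvalues $\pm1$ occur, each $U$ can be chosen so that either $K=\Q$, or $K=\Q(\sqrt{-1})$ and $w\geq1$.
\end{lemma}

\begin{proof}
It suffices to treat one index $a$ and one Galois orbit of eigenvalues $\lambda$. Put $w=k-|a|$.

Suppose that all $\lambda_i=\pm1$, and let $S_i$ act by $\lambda_i$. The given Hodge numbers are those of a sum of copies of $\Q(-w/2)$ and of two-dimensional structures of type $(p,q)+(q,p)$ with $p>q$. The latter can be defined on $\Q(\sqrt{-1})$.

Otherwise, $K=\Q(\lambda_1,\dots,\lambda_r)$ is an imaginary cyclotomic field, and the orbit of $\lambda$ is indexed by the embeddings $\tau:K\to\C$. By admissibility, the prescribed Hodge types with eigenvalue $\tau(\lambda)$ form a list whose length $\nu$ does not depend on $\tau$. We can order these lists so that the one for $\bar\tau$ is conjugate to the one for $\tau$. For $1\leq l\leq\nu$, define a Hodge structure on $K$ by giving the $\tau$-eigenline of $K\otimes\C$ the $l$-th type in the list for $\tau$. Let $S_i$ be multiplication by $\lambda_i$. These $\nu$ structures have the required sum.
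\end{proof}

\section{Group actions on products of abelian schemes}\label{sec:groups}
\subsection{The groups}
Fix $a\in\N^r$ and an elementary $U$ of weight $w$ with field $K$. Assume that $k=|a|+w\geq1$. We choose $k$ abelian schemes $\mathcal A_1,\dots,\mathcal A_k$ over $B$, each with a group of automorphisms $\mu_j\subseteq\mu_K$. There are three cases.

\begin{enumerate}
\item[(i)] $K=\Q$. Take $a_i$ copies of $\mathcal E_i$ for each $i$, and $w/2$ pairs of copies of a constant elliptic curve $E$. All $\mu_j$ are $\{\pm1\}$.

\item[(ii)] $K\neq\Q$ and $w=0$. Take $a_i$ copies of $\mathcal E_i\otimes_\Z\mathcal O_K$ for each $i$. Its first cohomology is isomorphic to $\E_i\otimes K$. All $\mu_j$ are $\mu_K$.

\item[(iii)] $K\neq\Q$ and $w\geq1$. We write $U=U_1\otimes_K\dots\otimes_KU_w$ with $U_l$ of weight one, cf.\ \cite{abdulali}. To do so, choose one embedding $\tau$ from each conjugate pair. If the $\tau$-eigenline of $U$ has type $(p,w-p)$, give the $\tau$-eigenline of $U_l=K$ type $(1,0)$ for $l\leq p$ and type $(0,1)$ for $l>p$. Then $U_l=H^1(A_l)$ for an abelian variety $A_l$ with complex multiplication by $\mathcal O_K$. Take $a_i$ copies of $\mathcal E_i$ for each $i$, with $\mu_j=\{\pm1\}$, and the constant schemes $A_1,\dots,A_w$, with $\mu_j=\mu_K$.
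\end{enumerate}

Let $\mathcal A=\mathcal A_1\times_B\dots\times_B\mathcal A_k$. The group $\Sigma'=\prod_i\mathfrak S_{a_i}$ permutes the nonconstant factors. In case (i), let $\Sigma''=(\mathfrak S_2)^{w/2}$ exchange the members of the pairs. In the other cases, let $\Sigma''$ be trivial. The finite group
\[
\tilde G:=(\mu_1\times\dots\times\mu_k)\rtimes(\Sigma'\times\Sigma'')
\]
acts on $\mathcal A$ over $B$. Let $G$ be the kernel of the surjective character
\[
\chi:\tilde G\to\mu_K,\qquad(\zeta_1,\dots,\zeta_k,\sigma',\sigma'')\mapsto\sign(\sigma')\cdot\zeta_1\cdots\zeta_k .
\]
We write $\mathcal H^*$ for the cohomology of the fibres, viewed as a variation on $B$. The group $\tilde G/G=\mu_K$ acts on $\mathcal H^*(\mathcal A)^G$, and we take eigenspaces with respect to $-1\in\mu_K$.

\begin{lemma}\label{lem:invariants}
The positive eigenspace in $\mathcal H^*(\mathcal A)^G$ is contained in $\bigotimes_j\mathcal H^{\mathrm{even}}(\mathcal A_j)$. The negative eigenspace vanishes in degrees less than $k$. In degree $k$, it is
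\[
\Sym^{a_1}\E_1\otimes\dots\otimes\Sym^{a_r}\E_r\otimes U,
\]
where $U$ is constant and $\mu_K$ acts by multiplication on $U$.
\end{lemma}

\begin{proof}
The group $G$ contains all $(\epsilon_j)\in\{\pm1\}^k$ with product one. A K\"unneth component of multidegree $(d_1,\dots,d_k)$ is invariant under these elements if and only if all $d_j$ have the same parity. The element $(-1,1,\dots,1)$ maps to $-1\in\mu_K$ and distinguishes the two parities. This proves the first two claims. It also shows that the negative eigenspace in degree $k$ consists of the $G$-invariants in $\bigotimes_j\mathcal H^1(\mathcal A_j)$.

We may compute coinvariants instead. The kernel of $\prod\mu_j\to\mu_K$ is generated by the above sign changes and by the elements $(\zeta,\zeta^{-1})$ placed in two factors with $\mu_j=\mu_K$. Since $\mu_K$ spans $K$, its coinvariants are obtained by tensoring all these factors over $K$. The result is
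\[
\E_1^{\otimes a_1}\otimes\dots\otimes\E_r^{\otimes a_r}\otimes U',
\]
where $U'=H^1(E)^{\otimes w}$ in case (i), and $U'=U$ otherwise.

Classes of degree one anticommute. An element $g\in\tilde G$ therefore acts on this space by $\chi(g)\cdot\sign(\sigma'')$ times the permutation of the tensor factors. As $G$ surjects onto $\Sigma'\times\Sigma''$, taking invariants replaces $\E_i^{\otimes a_i}$ by $\Sym^{a_i}\E_i$. In case (i), it also replaces $U'$ by $(\bigwedge^2H^1(E))^{\otimes w/2}=U$. The remaining action is through $\chi$.
\end{proof}

\subsection{Key construction}
\begin{proposition}\label{prop:key}
Let $\V$ be a direct sum of variations $\V(a,U)$ of weight $k\geq1$ with $U$ elementary. Then there are a smooth projective morphism $X\to B$, with connected fibres of arbitrarily large dimension, and a free involution $\iota$ of $X$ over $B$, such that:
\begin{enumerate}
\item $\mathcal H^j(X)^-=0$ for $j<k$, and $\mathcal H^k(X)^-\cong\V$;
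\item $\mathcal H^j(X)^+=0$ for all odd $j\leq k$;
\item if all $S_i$ act by $\pm1$ and all $U$ are as in the second sentence of Lemma \ref{lem:elementary}, then $\mathcal H^j(X)^+$ is constant and spanned by algebraic classes for $j\leq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $X_1$ and $X_2$ have these properties for $\V_1$ and $\V_2$. Then $X_1\times_BX_2$, with the diagonal involution, has them for $\V_1\oplus\V_2$. This follows from the K\"unneth formula, because a product of two anti-invariant classes has degree at least $2k>k$. For $\V=0$, we take a constant family given by Lemma \ref{lem:serre} for the group $\Z/2\Z$.

So let $\V=\V(a,U)$. Choose $Z$ of dimension greater than $k$ as in Lemma \ref{lem:serre} for the group $\tilde G$. The quotient
\[
X_0:=(\mathcal A\times Z)/G
\]
is smooth and projective over $B$, and $\mu_K$ acts freely on its fibres. For $j\leq k$, we have
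\[
\mathcal H^j(X_0)=\bigoplus_{b\geq0}\mathcal H^{j-2b}(\mathcal A)^G(-b).
\]
Let $X=(X_0\times_B\tilde B)/\mu_K$, where $\tilde B\to B$ is the \'etale $\mu_K$-torsor for which this twist multiplies the monodromy on cohomology by the homomorphism $\rho$ of \eqref{eq:rho}. The element $-1\in\mu_K$ defines a free involution $\iota$ of $X$. Properties (1) and (2) now follow from Lemma \ref{lem:invariants}.

Under the assumptions of (3), all $\mathcal A_j$ are elliptic curves. Hence $\bigotimes_j\mathcal H^{\mathrm{even}}(\mathcal A_j)$ is spanned by products of the classes of their zero sections. Its $G$-invariants are therefore constant and algebraic. The twist does not change them, since $\rho$ takes values in $\{\pm1\}$.
\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:chains}}\label{sec:one}
We first lower the dimension of the fibres. With several parameters, the discriminant of a family of linear sections may pass through the origin, so a change of coordinates is needed.

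\begin{proposition}\label{prop:types}
Let $n>k\geq1$. Every admissible collection of weight $k$ is the type of $(R^kf_*\Q)^-$ for an $r$-parameter degeneration $f$ of $n$-folds with a free involution over the base. If $k$ is odd, then $(R^kf_*\Q)^+=0$. If only the eigenvalues $\pm1$ occur, then $(R^kf_*\Q)^+$ is constant and spanned by algebraic classes.
\end{proposition}

\begin{proof}
Lemma \ref{lem:elementary} and Proposition \ref{prop:key} give such a family $X\to B$ with fibres of dimension greater than $n$. Embed $X/\iota$ in a projective space over $B$. Choose a constant linear subspace which meets one fibre transversally in dimension $n$, and let $X'\subset X$ be its preimage. Then $X'$ is smooth of relative dimension $n$ over $B\setminus\{g=0\}$, for some nonzero polynomial $g$. By the Lefschetz hyperplane theorem, restriction to $X'$ is an isomorphism on $\mathcal H^j$ for $j\leq k$ over this open set.

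Let $M>\deg g$ be a multiple of the orders of all $S_i$, and substitute
\[
t_i=s_i\cdot s_{i+1}^{M}\cdot s_{i+2}^{M^2}\cdots s_r^{M^{r-i}} .
\]
Let $t^\alpha$ be the lexicographically smallest monomial of $g$. Let $t^\beta$ be another one, and let $i$ be the first index with $\beta_i\neq\alpha_i$. The exponent of $s_j$ in $t^{\beta-\alpha}$ is $\sum_{l\leq j}(\beta_l-\alpha_l)M^{j-l}$. It is zero for $j<i$, and positive for $j\geq i$ because $M>|\alpha|$. Thus $g$ becomes a monomial times a unit at $s=0$, and the pulled back family is smooth over a small punctured polydisc.

The monodromy around $s_j=0$ has semisimple part $S_j$, and the logarithm of its unipotent part is $N_j+\sum_{i<j}M^{j-i}N_i$. For $i<j$, the operator $N_i$ induces zero on the primitive parts obtained after $j-1$ steps. The type is therefore unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $p+q=k-a\leq k$, put $m^{p,q}_\lambda(a)=h^{p,q}_\lambda-h^{p-1,q-1}_\lambda$. By \eqref{eq:sym} and \eqref{eq:galois}, this collection is admissible. By Lemma \ref{lem:diamonds}, an orbit of this type has the given limit Hodge numbers. Now apply Proposition \ref{prop:types}.
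\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monodromy}]
The number of Jordan blocks of size $a+1$ with eigenvalue $\lambda$ is $\sum_{p,q}m^{p,q}_\lambda(a)$. It vanishes for $a>k$. It is even if $\lambda=\pm1$ and $k-a$ is odd, that is, if the size $a+1$ is odd.

Conversely, Galois invariant block numbers with these properties can be distributed over the types $(p,q)$ compatibly with complex conjugation. Proposition \ref{prop:types} realizes the resulting collection, and the Jordan form determines a rational matrix up to rational conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
The type of the given orbit is admissible, with all eigenvalues equal to one. It is realized by Proposition \ref{prop:types}, and it determines the diamonds in question by Lemma \ref{lem:diamonds}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}
Write $x=N_1$, $y=N_2$ and $L=x+y$. The orbit has two types, one for the ordering $(x,y)$ and one for $(y,x)$. By Lemma \ref{lem:diamonds}, it suffices to realize both at once. A prime always marks an invariant of the second ordering.

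\subsection{Decomposition into columns}
Let $H^{p,q}$ be the Hodge components of $\Gr^{W(L)}V_\C$. For $0\leq j\leq k$, the $j$-th column is the graded $\C[x,y]$-module
\[
M=M_0\oplus\dots\oplus M_d,\qquad M_i=H^{k-i,\,k-j-i},\qquad d=k-j .
\]
The maps $L^{d-2i}:M_i\to M_{d-i}$ are isomorphisms for $2i\leq d$.

Since $x$ is a morphism of mixed Hodge structures, the generators of its Jordan strings of length $\alpha+1$ are counted by the limit Hodge numbers of $P_\alpha(V)(-\alpha)$. As a graded $\C[x]$-module, $M$ is therefore a sum of modules
\begin{equation}\label{eq:strings}
\C[x,z]/(x^{\alpha+1},z^{\beta+1}),\quad\text{with generator in degree } q=(d-\alpha-\beta)/2 .
\end{equation}
Here $z$ is an auxiliary variable of degree one, and the multiplicity of $(\alpha,\beta)$ is $\dim P_{(\alpha,\beta)}^{q+j,q}$. We have to match these multiplicities for both orderings, and we do so column by column.

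Let $n_i$ be the multiplicity of $(i,d-i)$. Then
\[
\dim M_0=n_0+\dots+n_d\qquad\text{and}\qquad\dim(M_0\cap\ker x^i)=n_0+\dots+n_{i-1}.
\]
A vector killed by $x^i$ and by $y^{d+1-i}$ is killed by $L^d$. These two kernels thus meet trivially in $M_0$. For $d\geq1$, the cases $i=d$ and $i=d-1$ give
\begin{equation}\label{eq:ineq1}
n_0'\leq n_d\qquad\text{and}\qquad n_0'+n_1'\leq n_{d-1}+n_d .
\end{equation}

\subsection{Building blocks}
Let $\E(t)$ be the first cohomology of the curve $y^2=x(x-1)(x-t)$. For $0\leq i,i'\leq c\leq i+i'$, put
\[
\mathbb S^c_{i,i'}:=\Sym^{c-i'}\E(t_1)\otimes\Sym^{c-i}\E(t_2)\otimes\Sym^{i+i'-c}\E(t_1t_2).
\]
Its only nonzero column is
\[
\C[u,v,w]/(u^{c-i'+1},v^{c-i+1},w^{i+i'-c+1}),\qquad x=u+w,\quad y=v+w,
\]
and it has $n_i=n'_{i'}=1$.

Let $q=(d-c)/2$ be a natural number. We can then place this block in the $j$-th column of a variation of weight $k$, beginning in degree $q$. For $j=0$, we tensor it with $\Q(-q)$. For $j>0$, we tensor it with the structure of type $(q+j,q)+(q,q+j)$ on $\Q(\sqrt{-1})$. Any direct sum of blocks placed in this way is realized by Proposition \ref{prop:key} with $r=3$, pulled back along $(t_1,t_2)\mapsto(t_1,t_2,t_1t_2)$.

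We need two more blocks for $k=d=3$. They are the Batyrev mirror families \cite{batyrev} of the Calabi--Yau hypersurfaces $Y$ in $\CP^2\times\CP^2$ and in the resolved weighted projective space $\CP(1,1,1,6,9)$. We use the following description; see \cite{HKTY} and \cite{CFKM} for these examples and \cite{iritani} for the general theory.

Each mirror family is a two-parameter degeneration of threefolds with $b_1=0$ and $b_3=6$. At the large complex structure point, its monodromy is unipotent and its limit is of Hodge--Tate type. Its column is $H^{\mathrm{even}}(Y,\C)$, where $x$ and $y$ act as the two generators of the nef cone of $Y$. The intersection numbers $(x^3,x^2y,xy^2,y^3)$ are
\[
(0,3,3,0)\qquad\text{and}\qquad(0,1,3,9),
\]
respectively. We denote the two variations by $\mathbb M_{2,2}$ and $\mathbb M_{2,3}$. As before, the indices $i,i'$ record that $n_i=n'_{i'}=1$. The ranks of $x,y:M_1\to M_2$ are $2,2$ in the first case and $2,1$ in the second.

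For $k=3$, all our families have fibres with $b_1=0$. Fibre products then give direct sums on $H^3$. In each weight $k\leq3$, it thus remains to show that every column has the multiplicities of a sum of blocks.

\subsection{Columns with $d\leq2$}
For $d=0$, we use copies of $\mathbb S^0_{0,0}$. For $d=1$, we use
\[
n_0\,\mathbb S^1_{0,1}+n_0'\,\mathbb S^1_{1,0}+(n_1-n_0')\,\mathbb S^1_{1,1},
\]
whose coefficients are nonnegative by \eqref{eq:ineq1}.

Let $d=2$. The only multiplicity besides the $n_i$ is that of $(0,0)$, and it equals $\dim M_1-\dim M_0-n_1$ by \eqref{eq:strings}. By symmetry, we may assume $n_1\geq n_1'$. The sum
\[
n_0\,\mathbb S^2_{0,2}+n_0'\,\mathbb S^2_{2,0}+n_1'\,\mathbb S^2_{1,1}+(n_1-n_1')\,\mathbb S^2_{1,2}+(n_2-n_0')\,\mathbb S^2_{2,2}
\]
has nonnegative coefficients and the correct $n_i$ and $n_i'$. Its part of degree one has dimension $\dim M_0+n_1\leq\dim M_1$. We fill the difference with copies of $\mathbb S^0_{0,0}$.

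\subsection{Columns with $d=3$}
Here $k=3$ and $j=0$, so $M$ is defined over $\R$. Let $e$ and $f$ be the multiplicities of $(0,1)$ and $(1,0)$. From \eqref{eq:strings}, we get
\begin{equation}\label{eq:dims}
\dim M_1-\dim M_0=n_1+n_2+e+f,\qquad\dim(M_1\cap\ker x)=n_0+n_1+e .
\end{equation}
Define
\[
g:=\dim M_1-\dim M_0-n_1-n_1'-e-e' .
\]
The numbers $n_i,n_i',e,e',g$ are additive, and they determine $f$ and $f'$. Put
\[
\ell:=\max(n_2-n_1',0)\qquad\text{and}\qquad\ell':=\max(n_2'-n_1,0).
\]

\begin{lemma}\label{lem:index}
We have $g\geq0$, $\ g+e'\geq\ell$ and $g+e\geq\ell'$.
\end{lemma}

\begin{proof}
We work with real points. Consider the symmetric form $b(u,v)=-Q(u,Lv)$ on $M_1$. By (H2), it is positive definite on $LM_0$ and negative definite on the primitive complement. A subspace on which $b\leq0$ therefore has dimension at most $\dim M_1-\dim M_0$.

Let $J=M_1\cap\ker x$. The space $P_0(V)=\ker x/(\ker x\cap\im x)$ is a nilpotent orbit of weight three for $y$, polarized by $Q$. The $(3,3)$-part of its limit has dimension $n_0$, and the $(2,2)$-part is a quotient of $J$ to which $b$ descends. By (H2) for this orbit, $b|_J$ has exactly $n_0$ positive eigenvalues. In view of \eqref{eq:dims}, $J$ contains a subspace of dimension $n_1+e$ on which $b\leq0$. In the same way, $J'=M_1\cap\ker y$ contains one of dimension $n_1'+e'$.

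Since $L$ is injective on $M_1$, we have $J\cap J'=0$. For $u\in J$ and $v\in J'$, we have
\[
b(u,v)=-Q(u,xv)=Q(xu,v)=0 .
\]
Hence $b\leq0$ on the direct sum of the two subspaces, which proves $g\geq0$.

By \eqref{eq:dims}, $g+e'=n_2-n_1'+f\geq n_2-n_1'$. Together with $g\geq0$, this gives the second inequality. The third follows by symmetry.
\end{proof}

The descriptions of the blocks give the following values.
\[
\begin{array}{l|c}
\text{block}&(e,e',g)\\ \hline
\mathbb S^3_{0,3},\ \mathbb S^3_{3,0},\ \mathbb S^3_{1,2},\ \mathbb S^3_{2,1},\ \mathbb S^3_{1,3},\ \mathbb S^3_{3,1},\ \mathbb S^3_{3,3}&(0,0,0)\\
\mathbb S^3_{2,2}&(1,1,0)\\
\mathbb M_{2,2}&(0,0,1)\\
\mathbb S^3_{2,3}&(0,0,1)\\
\mathbb M_{2,3}&(0,1,0)\\
\mathbb S^1_{0,1},\ \mathbb S^1_{1,0},\ \mathbb S^1_{1,1}&(1,0,0),\ (0,1,0),\ (0,0,1)
\end{array}
\]
The blocks in the last line are placed in degrees one and two, and do not contribute to the $n_i$ or $n_i'$.

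By symmetry, we may assume $\ell\geq\ell'$. We first match the $n_i$ and $n_i'$, by taking $\nu_{ii'}$ blocks with indices $i,i'$ from the first five lines:
\begin{align*}
\nu_{03}&=n_0,&\nu_{12}&=\min(n_1,n_2'),&\nu_{13}&=n_1-\nu_{12},\\
\nu_{30}&=n_0',&\nu_{21}&=\min(n_2,n_1'),&\nu_{31}&=n_1'-\nu_{21},\\
\nu_{22}&=\ell',&\nu_{23}&=\ell-\ell',&\nu_{33}&=n_3-\nu_{30}-\nu_{31}.
\end{align*}
The two inequalities in \eqref{eq:ineq1} give $\nu_{33}\geq0$. The row sums of $(\nu_{ii'})$ are $n_0,\dots,n_3$. The first three column sums are $n_0',n_1',n_2'$, and so the last one is $n_3'$.

For the indices $2,2$ and $2,3$, we still have to choose between two blocks. We do so as follows.
\[
\begin{array}{c|l|c}
\text{case}&\text{blocks}&\text{total }(e,e',g)\\ \hline
g\leq\ell'&g\,\mathbb M_{2,2}+(\ell'-g)\,\mathbb S^3_{2,2}+(\ell-\ell')\,\mathbb M_{2,3}&(\ell'-g,\ \ell-g,\ g)\\
\ell'\leq g\leq\ell&\ell'\,\mathbb M_{2,2}+(g-\ell')\,\mathbb S^3_{2,3}+(\ell-g)\,\mathbb M_{2,3}&(0,\ \ell-g,\ g)\\
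\ell\leq g&\ell'\,\mathbb M_{2,2}+(\ell-\ell')\,\mathbb S^3_{2,3}&(0,\ 0,\ \ell)
\end{array}
\]
By Lemma \ref{lem:index}, all coefficients are nonnegative, and each total is at most $(e,e',g)$ in every coordinate. The blocks $\mathbb S^1_{0,1}$, $\mathbb S^1_{1,0}$ and $\mathbb S^1_{1,1}$ supply the remainder. This completes the proof of Theorem \ref{thm:two}.\qed

\appendix
\section{Triples of diamonds with no rational realization}\label{sec:negative}
We prove Theorem \ref{thm:negative}. The example is the coinvariant algebra of the dihedral group of order ten. Its Hodge--Riemann relations are a special case of \cite{EW}, and we check them directly.

\subsection{The real orbit}
Let $R=R_0\oplus\dots\oplus R_5$ be the real form of
\[
\C[z,\bar z]/(z\bar z,\ z^5+\bar z^5)
\]
for the conjugation which exchanges $z$ and $\bar z$. Its graded pieces have dimensions $1,2,2,2,2,1$. Put $l_\theta=e^{\sqrt{-1}\,\theta}z+e^{-\sqrt{-1}\,\theta}\bar z$, and define a real functional on $R_5$ by $\int z^5=-\sqrt{-1}/2$. Then
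\[
\int l_{\theta_1}\cdots l_{\theta_5}=\sin(\theta_1+\dots+\theta_5).
\]
Let $x=l_0$ and $y=l_{\pi/5}$. Up to positive factors, the open cone they span consists of the $l_\theta$ with $0<\theta<\pi/5$. For these $\theta$:
\begin{itemize}
\item $\int l_\theta^5>0$;
\item the form $\int l_\theta^3u^2$ on $R_1$ has signature $(1,1)$, so it is negative on the primitive line;
\item $l_\theta:R_2\to R_3$ is an isomorphism, and $R_2=l_\theta R_1$.
\end{itemize}

Give $R_i$ the Hodge type $(5-i,5-i)$, and put $Q(u,v)=(-1)^i\int uv$ for $u\in R_i$ and $v\in R_{5-i}$. By the three properties above, this mixed Hodge structure is polarized by every element of the open cone. A mixed Hodge structure polarized by every element of the open cone spanned by commuting $(-1,-1)$-morphisms defines a nilpotent orbit \cite[Theorem 4.66]{CKS}. So $(R,x,y)$ is a real nilpotent orbit of weight five. We have $x^5=y^5=0$, and $x^4$ and $y^4$ both have rank two.

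This is our example for $k=5$. For $k>5$, we tensor it with a polarized real Hodge structure of rank two and type $(k-5,0)+(0,k-5)$.

\subsection{The obstruction}
Suppose that a rational nilpotent orbit $(V,x,y)$ has the same three diamonds, and let $L=x+y$. Its $(k-5)$-th column $M$ has dimensions $1,2,2,2,2,1$. The space $\Gr^{W(L)}V_\C$ equals $M$ if $k=5$, and $M\oplus\overline M$ otherwise.

Let $v$ span $M_0$. The diamonds determine the Jordan forms of $x$ and $y$. Hence $x^5=y^5=0$, and $x^4$ and $y^4$ have rank two on $M$. In particular, $x^4v$ and $y^4v$ are nonzero. Write
\[
x^iy^{5-i}v=c_i\cdot L^5v\qquad(0\leq i\leq5).
\]
Then $c_0=c_5=0$, and the $c_i$ are not all zero.

We claim that the $c_i$ are rational. The real forms $Q(\cdot,x^iy^{5-i}\cdot)$ and $Q(\cdot,L^5\cdot)$ on $\Gr_{k+5}$ are all symmetric or all alternating. Their values on $(\bar v,v)$ are therefore all real or all imaginary, and the last value is nonzero. So $c_i$ is real. It follows that $x^iy^{5-i}=c_iL^5$ on $\Gr_{k+5}$, which is spanned by $v$ and $\bar v$. Both operators are defined over $\Q$, and the claim follows.

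Since $\dim M_2=2$, there is a nontrivial relation $\alpha y^2v+\beta xyv+\gamma x^2v=0$. Multiplying it by $x^iy^{3-i}$ gives
\[
\alpha c_i+\beta c_{i+1}+\gamma c_{i+2}=0\qquad(0\leq i\leq3).
\]
If $\gamma=0$, then $\beta\neq0$ because $y^2v\neq0$, and $c_0=0$ forces all $c_i$ to vanish. Thus $\gamma\neq0$, and by symmetry $\alpha\neq0$. Normalize $\gamma=1$. Then $c_1\neq0$, and the equations for $i=0,1$ show that $\beta$ and $\alpha$ are rational.

Let $\xi$ and $\eta$ be the roots of $t^2+\beta t+\alpha$. They are nonzero and lie in a number field of degree at most two. Solving the recurrence gives
\[
0=c_5=c_1\cdot(\xi^4+\xi^3\eta+\xi^2\eta^2+\xi\eta^3+\eta^4).
\]
So $\xi/\eta$ is a primitive fifth root of unity, which has degree four over $\Q$. This contradiction shows that no such rational orbit exists.

Finally, a rational subvariation of the cohomology of a degeneration is polarizable and has quasi-unipotent local monodromy. By (H1), it gives a rational nilpotent orbit. This proves Theorem \ref{thm:negative}.\qed

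\end{document}
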